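# Ultracompact rotating gravastars with an exact Kerr exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturbative calculations show that a rotating ultracompact gravastar cannot be matched to the Kerr metric if its interior must be regular up to the horizon. We prove that the obstruction is absent for timelike shells, which can lie arbitrarily close to the horizon. For every $0<|a|<M$ we construct exact spacetimes in which a regular vacuum interior with $\Lambda>0$ is joined to the Kerr metric across a thin shell. The shells tend to the Kerr horizon and the interiors tend to the static patch of de Sitter space. No expansion in the spin is used.

## I. Introduction

A gravastar has a core of vacuum energy, a thin shell and an empty exterior [1,2]. In the ultracompact model [3] the shell lies on the common horizon of the de Sitter and Schwarzschild metrics. Calculations at second order in the spin [4–6] suggested that rotating gravastars become sources of the Kerr metric in this limit. Spinning shells had been proposed for the same purpose much earlier [7].

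Rutkowski and Rostworowski [8] tested this at third order. They required the interior to be regular at the centre and at $r=2M$, and found that it is then de Sitter space and cannot be matched to Kerr. Beltracchi, Gondolo and Mottola [9] matched on the null horizon at second order and obtained a singular core. At finite spin, Ilijić and DeBenedictis [10] joined de Sitter to Kerr through a thick layer of matter. Danielsson and Giri [11] constructed, by series and numerically, thin shells with a deformed anti-de Sitter interior and a non-Kerr exterior. We know of no exact thin-shell gravastar with a rotating Kerr exterior.

In this work we prove that such gravastars exist at every subextremal spin, arbitrarily close to the ultracompact limit. The interior contains a weak logarithmic potential of Zipoy–Voorhees type [12], whose singularity lies beyond the shell and is cut away. Over an exponentially large range of redshifts it deforms the round sphere into the oblate Kerr horizon. The deformation preserves the area form to leading order, as in the collars of Mantoulidis and Schoen [13]. Related logarithms occur in the linear tidal response of gravastars [14].

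Sections II and III fix the background and the equations. Section IV states the result and Section V expands the Kerr metric. Sections VI and VII contain the proof, and Section VIII discusses it. Two auxiliary arguments are in the appendices.

## II. Background solution

Fix $0<|a|<M$ and put
$$r_+=M+\sqrt{M^2-a^2},\qquad L^2=r_+^2+a^2,\qquad \kappa=\frac{r_+-M}{L^2},\qquad \Omega=\frac a{L^2}.$$
For a constant $k\ge1$, our background is the de Sitter static patch
$$g_0=-(k\kappa L)^2\Big(1-\frac{\varrho^2}{L^2}\Big)dt^2+\frac{d\varrho^2}{1-\varrho^2/L^2}+\varrho^2\big[d\theta^2+\sin^2\theta\,(d\varphi-\Omega\,dt)^2\big]. \tag{1}$$
Its horizon has the area and angular velocity of the Kerr horizon, and surface gravity $k\kappa$. For $a=0$ and $k=1$ this is the interior of [3].

In the proof we set $L=1$. Let $x=\sqrt{1-\varrho^2}$, $y=\varrho\sin\theta$, $z=\varrho\cos\theta$. The orbit space is the quarter $Q=\{x,y\ge0\}$ of the unit sphere, with metric
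$$h_0=\frac{dx^2}{\varrho^2}+\varrho^2d\theta^2=\varrho^2|d\zeta|^2,\qquad \zeta=\log\frac{\varrho}{1+x}+i\theta .$$
Its edges are the horizon $x=0$ and the axis $y=0$, which meet at two corners. All interior fields are even in $z$ and are extended evenly in $y$. The coordinate $e^\zeta$ maps the hemisphere $x>0$ onto the unit disc.

The operators $\nabla,\Delta$ refer to $h_0$, and $\partial=\partial/\partial\zeta$. We use $\Delta x=-2x$, $|\nabla x|^2=1-x^2$, the same identities for $y$, and $\nabla x\cdot\nabla y=-xy$. The operators
$$\Delta_4=\Delta+\nabla\log(xy)\cdot\nabla,\qquad \Delta_6=\Delta+2\nabla\log(xy)\cdot\nabla$$
are the Laplacians of $S^4\subset\mathbb R^2\times\mathbb R^2\times\mathbb R$ and $S^6\subset\mathbb R^3\times\mathbb R^3\times\mathbb R$, with $x,y$ the radii in the first two factors. Standard elliptic theory [15] therefore applies up to the edges.

## III. Einstein equations

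With $\tau=k\kappa t$, $\hat\varphi=\varphi-\Omega t$ and a constant $\ell$, the interior metric is
$$g=\ell^2\big[-N^2d\tau^2+R^2(d\hat\varphi-\omega\,d\tau)^2+e^{2\nu}h_0\big]. \tag{2}$$
We write
$$\rho=NR=xyf,\quad s=\log f,\quad R=ye^\psi,\quad A=\nu+\psi,\quad S=\frac{R^2|\nabla\omega|^2}{2N^2}.$$
The equations $\mathrm{Ric}=\Lambda g$, with $\Lambda=\lambda/\ell^2$, are (Appendix A)
$$\Delta_6f=(6-2\lambda e^{2\nu})f, \tag{3}$$
$$\Delta_4\psi+\nabla s\cdot\nabla(\psi+\log y)=3-\lambda e^{2\nu}-S, \tag{4}$$
$$\Delta A=3-\lambda e^{2\nu}-2\nabla\log y\cdot\nabla\psi-|\nabla\psi|^2-S/2, \tag{5}$$
$$\Delta\omega+\nabla\log(R^3/N)\cdot\nabla\omega=0, \tag{6}$$
together with the constraint
$$T:=R\,\partial^2N+N\partial^2R-2\,\partial(\nu+\log\varrho)\,\partial\rho-\frac{R^3}{2N}(\partial\omega)^2=0. \tag{7}$$
Smooth fields give a smooth metric on the axis, centre included, if $\nu=\psi$ there. The background has $f=\ell=1$, $\lambda=3$ and $\psi=\nu=\omega=0$.

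## IV. Matching interior with exterior

Write the Kerr metric as $-N_+^2dt^2+R_+^2(d\varphi-\omega_+dt)^2+h_+$. A stationary axisymmetric shell is given by a curve in each orbit space. Continuity of the induced metric [16] means that along these curves
$$N_+=k\kappa\ell N,\qquad R_+=\ell R,\qquad h_+=\ell^2e^{2\nu}h_0,\qquad \omega_+=\Omega+k\kappa\omega, \tag{8}$$
where the third equation compares line elements. The second junction condition then defines the surface stress tensor.

**Theorem.** *Let $0<|a|<M$ and $k\ge1$. There is a sequence of stationary axisymmetric spacetimes, each consisting of an interior and an exterior joined along a timelike $C^2$ hypersurface $\Sigma_j\cong\mathbb R\times S^2$, with the following properties.*

1. *The exterior is the part of the Kerr spacetime $(M,a)$ outside $\Sigma_j$. On $\Sigma_j$ we have $r>r_+$ and $\max(r-r_+)\to0$.*
2. *The interior is $\mathbb R\times B^3$. Its metric is smooth, is $C^1$ up to $\Sigma_j$, has positive lapse, and solves $\mathrm{Ric}=\Lambda_jg$ with $\Lambda_j>0$.*
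3. *The two sides induce the same metric on $\Sigma_j$.*
4. *$\Lambda_j\to3/(2Mr_+)$. The interiors exhaust the static patch and converge to (1), smoothly on compact sets.*

It suffices to treat $k>1$, since $k=1$ follows by a diagonal sequence. Our procedure is the following.

1. For trial sources we solve (3) and (4) on all of $Q$, with a logarithmic singularity on the horizon.
2. We solve the first three conditions (8) as an ordinary differential equation for the shell.
3. We solve (6) inside the shell, with the fourth condition as boundary data.
4. We solve (5), with boundary data taken from (7). This gives new sources, and a fixed point gives the solution.

## V. Kerr metric expansion

In Boyer–Lindquist coordinates put $Z=\cos\vartheta$, $\Sigma_K=r^2+a^2Z^2$, $\Delta_K=r^2-2Mr+a^2$ and $\Pi=(r^2+a^2)^2-a^2\Delta_K(1-Z^2)$. Then
$$N_+^2=\frac{\Delta_K\Sigma_K}{\Pi},\quad R_+^2=\frac{\Pi(1-Z^2)}{\Sigma_K},\quad \omega_+=\frac{2Mar}{\Pi},\quad h_+=\Sigma_K\Big(\frac{dr^2}{\Delta_K}+d\vartheta^2\Big).$$
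Let $\delta=N_+/\kappa$. Since $\kappa>0$, the difference $r-r_+$ is $\delta^2$ times a positive smooth function of $(\delta^2,Z^2)$ near the horizon. Hence $h_+$ is smooth in $(\delta,\vartheta)$ and invariant under $\delta\to-\delta$, and $(\omega_+-\Omega)/\delta^2$ is smooth. Moreover
$$R_+^2=W\,(1+O(\delta^2)),\qquad h_+\big|_{\delta=0}=d\delta^2+\frac{dZ^2}{W},\qquad W(Z)=\frac{1-Z^2}{1-a^2(1-Z^2)}. \tag{9}$$
Near a pole we use $(\delta,R_+)$ as coordinates. By (9), parity and regularity of the axis,
$$h_+=(1+O(\delta^2))\,d\delta^2+O(\delta R_+)\,d\delta\,dR_++\big[1+(1-4a^2)R_+^2+O(\delta^2R_+^2+R_+^4)\big]dR_+^2. \tag{10}$$

## VI. Interior solution

### A. Trial data

We use a small parameter $\varepsilon$ and a second parameter $b>0$, chosen sufficiently small in terms of $\varepsilon$. Constants in $C$, $O(\cdot)$, $\gtrsim$ and $\asymp$ depend only on $a$ and $k$. Those in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$. The symbol $o(\cdot)$ refers to $\varepsilon\to0$. All estimates are uniform in the trial data.

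Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,\frac18]$ and $\chi=1$ on $[\frac14,\infty)$. Put
$$B=b\,\chi(y/\varepsilon),\qquad w=-B\log x\ge0,\qquad \psi=u+w,\qquad \nu=v-w .$$
Let $\|\cdot\|$ be the norm of $L^{240}(Q)$. At a point with $x>0$, let
$$|F|_*=\sup|F|+x^{1/4}[F]_{1/4},$$
with supremum and Hölder seminorm taken over the disc of radius $x/2$ about that point.

The trial data are functions $v,S$ on $Q$ and a function $\Gamma(\theta)$ on $[0,\pi/2]$, which stands for $A-2u$ on the shell. They range over the set $\mathcal C$ defined by
$$\|v\|\le\varepsilon,\quad |v|_*\le\varepsilon^{1/2},\quad \|S\|\le\varepsilon^{3/2},\quad |S|_*\le\frac{(x+y)^2}{\varepsilon},\quad |\Gamma|\le\varepsilon^{1/4}\theta^2,\quad [\Gamma]_{1/2}\le1 .$$
This set is convex and compact in $L^{240}\times L^{240}\times C^0$.

### B. The potentials $f$ and $u$

Fix a smooth $\eta\ge0$, not identically zero, supported in the interior of $Q$. To make (4) solvable we add $c\eta$ to its right side, with $c$ an unknown constant, and call the result (4′). We shall find $c=0$ at the end.

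Let $\bar v$ be the mean of $v$ on $S^6$. Define $f_1,u_1$, of zero mean on $S^6$ and $S^4$ respectively, and a constant $c_1$ by the linearised equations
$$\Delta_6f_1=-12(v-\bar v),\qquad \Delta_4u_1=-6(v-\bar v)-\nabla f_1\cdot\nabla\log y+c_1\eta. \tag{11}$$

**Lemma 1.** *Equations (3) and (4′) have a unique solution $(f,\lambda,u,c)$ near $(1,3,0,0)$ with $f-1$ and $u$ of zero mean. In $C^{1,9/10}$, the functions $f_1,u_1$ are $O(\varepsilon)$, and $s-f_1$, $u-u_1$ are $O(\varepsilon^{3/2})$. Also $\lambda=3-6\bar v+O(\varepsilon^{3/2})$. The functions $f,u$ are locally $C^{2,1/4}$ in $x>0$, and*
$$|s_\theta|+|u_\theta|\le C\varepsilon^{1/2}\theta\qquad\text{for } x\le\varepsilon,\ \ x+\theta\ge\varepsilon^3. \tag{12}$$

*Proof.* We have $\|e^{2\nu}-1-2v\|\le C\varepsilon^{3/2}$. The linearisation of (3) in $(f,\lambda)$ is $(\dot f,\dot\lambda)\mapsto\Delta_6\dot f+2\dot\lambda$, which is invertible for $\dot f$ of zero mean. The implicit function theorem in $W^{2,240}(S^6)\subset C^{1,39/40}$ gives the claims for $f$ and $\lambda$.

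By symmetry, derivatives normal to an edge vanish on that edge. So $\nabla s\cdot\nabla\log y=O(\varepsilon y^{-1/40})$, and likewise for $x$. This term is $O(\varepsilon)$ in $L^{40}(S^4)$. Next,
$$\Delta_4w=3B-2\nabla B\cdot\nabla\log x-\log x\,\Delta_4B\qquad(x>0),$$
so $\Delta_4w+\nabla s\cdot\nabla w$ is $O_\varepsilon(b)$ in $L^{40}$. The operator $(u,c)\mapsto\Delta_4u+\nabla s\cdot\nabla u-c\eta$ is a small perturbation of an isomorphism. This gives $u\in W^{2,40}(S^4)\subset C^{1,9/10}$ with the stated bounds.

For $\theta\ge x/4$, (12) follows from $|s_\theta|+|u_\theta|\le C\varepsilon\theta^{9/10}$. For $\theta\le x/4$, subtract first-order Taylor polynomials and apply the interior Schauder estimate at scale $x$, first to $f$ and then to $u$. Their second derivatives are at most $C(\varepsilon x^{-1/10}+\varepsilon^{1/2})\le C\varepsilon^{1/2}$. ∎

### C. The linearised problem

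Let $A_1$ solve
$$\Delta A_1=-6(v-\bar v)-2\nabla\log y\cdot\nabla u_1 \tag{13}$$
on the hemisphere $x>0$, with $A_1=f_1+\mathrm{const}$ on $x=0$. The constant is fixed by $A_1=2u_1$ at the corners. The source lies in $L^5$, so
$$\mathcal Kv:=A_1-u_1$$
is bounded from $L^{240}(Q)$ to $C^{1,1/2}(Q)$. Thus $\mathcal K$ is compact on $L^{240}$. It does not depend on $\varepsilon$ or $b$.

**Lemma 2.** *The operator $1-\mathcal K$ is invertible.*

The proof is in Appendix B.

## VII. Matching

### A. Position of the shell

Define $\ell=1+O(\varepsilon^{1/4})$ by
$$\ell^2\int_0^{\pi/2}e^{\Gamma(\theta)+2u(0,\theta)}\sin\theta\,d\theta=1+\tfrac12a^2\varepsilon^4, \tag{14}$$
where $u(0,\theta)$ is the value at $x=0$. In this subsection we use $\nu=\Gamma+u-w$ in (8). We seek the shell as a graph $x=x_\Sigma(\theta)$, symmetric about the equator, and write $p=x_\Sigma'$.

**Lemma 3.** *The first three conditions (8) have a solution with $x_\Sigma>0$, $w\le C$ and $|p|\le C\min(\theta,\varepsilon)$, and with $x^{1/4}[p]_{1/4}\le C$ on intervals of length $x$. There is $\theta_*\in(0.9\varepsilon,1.1\varepsilon)$ such that:*

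- *$x_\Sigma\le b^3$ on the belt $\theta_*\le\theta\le\pi/2$;*
- *$x_\Sigma\le C\varepsilon^2$ on the cap $\theta\le\theta_*$;*
- *$x_\Sigma\asymp\varepsilon^2$ for $\theta\le\varepsilon/2$.*

*Also $|p|/x=O_\varepsilon(1/b)$, and $Z$ is strictly monotone along the curve.*

*Proof.* The first condition is $\delta=k\ell N$, where $N=xfe^{-u-w}$.

**The belt.** For $\theta\ge\varepsilon/2$ and $x\le2b^3$ we have $B=b$ and $\partial_x\log(R/R_+)=-b/x+O(1)$. The second condition therefore fixes $x$ as a $C^2$ function of $(\theta,Z)$, with first derivatives $O_\varepsilon(x/b)$. By (9), the third condition is then a quadratic equation for $Z'$ with two simple roots. We choose
$$Z'=-\ell^2e^{\Gamma+2u(0,\theta)}\sin\theta+O_\varepsilon(b),\qquad Z(\pi/2)=0,$$
and integrate towards smaller $\theta$ while $x\le b^3$. From (14) and the bounds on $\Gamma$ and $u$,
$$1-Z=\ell^2e^{2u(0,\theta)}(1-\cos\theta)\big[1+O(\varepsilon^{1/4}\theta^2)\big]-\tfrac12a^2\varepsilon^4 .$$
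Inserting this into $\ell^2e^{2u+2w}y^2=W(Z)(1+O(\delta^2))$ gives
$$2w=-\log(1-a^2\sin^2\theta)-\frac{a^2\varepsilon^4}{2(1-\cos\theta)}+O(\varepsilon^{1/4}\theta^2). \tag{15}$$

For $\theta\asymp\varepsilon$ the right side is $a^2(\theta^2-\varepsilon^4/\theta^2)+o(\varepsilon^2)$. It is $\gtrsim\theta^2$ for all $\theta\ge1.1\varepsilon$, and negative at $0.9\varepsilon$. Hence $x=e^{-w/b}$ starts far below $b^3$ and first reaches $b^3$ at some $\theta_*\in(0.9\varepsilon,1.1\varepsilon)$. On the belt $w$ has $C^{1,1/2}$ norm $O_\varepsilon(1)$, so $p=-xw'/b$ obeys the stated bounds. By symmetry $p(\pi/2)=0$.

**The cap.** Let $\theta\le\theta_*$, $b^3\le x\le\varepsilon$ and $x+\theta\ge\varepsilon^3$, and put $\beta=B/x$. Here $w=O_\varepsilon(b\log(1/b))$, and $w=0$ for $y\le\varepsilon/8$. By (12), along a curve of slope $p$,
$$\frac{R'}{\varrho e^\nu}=(1+o(\theta^2))\cos\theta-\theta\big[\beta(1+o(1))+o(1)\big]p,\qquad \frac{N'}{\varrho e^\nu}=(1+o(1))p+o(\theta).$$
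Substitute $\delta=k\ell N$ and $R_+=\ell R$ into (10). The third condition becomes
$$(k^2-1+\theta^2\beta^2)(1+o(1))\,p^2-\theta\big[2\beta(1+o(1))+o(1)\big]p-4a^2\theta^2(1+o(1))=0, \tag{16}$$
where the error terms do not depend on $p$.

Since $k>1$ and $a\ne0$, there is exactly one negative root. At $\theta_*$ it continues the belt solution, which has $R'>0$, whereas the positive root has $\theta\beta p\approx2$ and $R'<0$. The negative root has $R'>0$ throughout and satisfies
$$-p\,(1+B/x)\asymp\theta. \tag{17}$$
So $x$ increases as $\theta$ decreases, and stays below $C\varepsilon^2$. On $[\varepsilon/2,\theta_*]$, (17) reads $-(x+b\log x)'\asymp\theta$, whence $x_\Sigma(\varepsilon/2)\gtrsim\varepsilon^2$. The curve thus stays in the region considered and reaches the axis with $p=0$. There $R_+=\ell R=0$, so the exterior curve closes too.

Finally, divide (16) by its leading coefficient. The other coefficients are bounded rational functions of $\theta\beta$, built from $\Gamma$, $\nabla u$, $\nabla s$ and more regular quantities. They are uniformly $C^{1/2}$ at scale $x$, since $|(\log x)'|\le C/x$. A root is a $C^{1/2}$ function of these coefficients, so $p$ is uniformly $C^{1/4}$ at scale $x$. ∎

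For $\theta>0$ the right side of this differential equation is locally Lipschitz in the unknown, so the curve is unique. Let $\mathcal D=\{x>x_\Sigma(\theta)\}$. We call the points where the shell meets the axis its tips. Functions on $\mathcal D$ are extended to $Q$ by making them independent of $x$ for $x\le x_\Sigma(\theta)$.

### B. Frame dragging

Equation (6) is $\mathcal L\omega=0$, where
$$\mathcal L=\mathcal L_0+\nabla(4\psi-s)\cdot\nabla,\qquad \mathcal L_0=\Delta+\nabla(3\log y-\log x)\cdot\nabla .$$
It is regular on the axis if $y$ is regarded as a radius in $\mathbb R^4$. We solve it in $\mathcal D$ with the data given by the fourth condition (8). By Section V and Lemma 3, these data are $O(x^2)$ in the $C^{1,1/4}$ norm at scale $x$. Put $\tilde S=R^2|\nabla\omega|^2/(2N^2)$.

**Lemma 4.** *$|\tilde S/y^2|_*\le C$ and $\|\tilde S\|\le C\varepsilon^2$.*

*Proof.* Direct differentiation gives
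$$\mathcal L_0(x^iy^j)=x^iy^j\Big[\frac{i(i-2)}{x^2}+\frac{j(j+2)}{y^2}-(i+j)(i+j+3)\Big].$$
For $j=0,-1$ let $\omega_j=x^2(1-x/3)\,y^j$. Then
$$\mathcal L_0\omega_j\le-x^2y^j\Big(\frac1x+\frac{2|j|}{3y^2}\Big).$$
The drift from $u$ and $s$ adds $x^2y^j\,O(\varepsilon x^{-1/10}+|j|\varepsilon y^{-1/10})$. The drift from $w$ adds the nonpositive term $-4B\nabla\log x\cdot\nabla\omega_j$ and a term $x^2y^jO_\varepsilon(b)|\log x|$. Hence $\mathcal L\omega_j<0$.

The data are $O(\varepsilon^4)$ on the caps, where $y\le1.1\varepsilon$, and $O(b^6)$ on the belt. The maximum principle gives
$$|\omega|\le C\min\big(x^2,\ \varepsilon^4,\ \varepsilon x^2/y+b^6\big).$$
The drift apart from $3\nabla\log y$ is $O(1/x)$, and $\psi$ is bounded in $\mathcal D$. So the $C^{1,1/4}$ estimates at scale $x$, interior and boundary, are uniform [15, Ch. 8]. With $|\omega|\le Cx^2$ they give the first claim. In particular $\tilde S\le C\varepsilon^2$ for $y\le2\varepsilon$.

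For $y\ge2\varepsilon$ and $x\ge b$, the disc of radius $x/4$ misses the shell. The interior gradient estimate then gives $\tilde S\le C\varepsilon^2$, using the third bound on $\omega$ if $x\le y$ and the second if $x\ge y$. The remaining strip $x\le b$ contributes $O(b^{1/240})$ to the norm. ∎

### C. The conformal factor

We now treat $A$ as a new unknown, keeping the trial $\nu=v-w$ in the terms $\lambda e^{2\nu}$. Put $\sigma=\log\rho$ and $\Phi=\log R$, and let the subscript $0$ denote background values. On the shell we impose $A=2u$ at the tips and
$$\mathrm{Re}\,\big(T\,d\zeta/\partial\rho\big)=0, \tag{18}$$
with $\nu$ replaced by $A-\psi$ in (7). Define
$$J[F]=\frac{1}{\partial\sigma}\Big[\Big(2(\partial F)^2-\frac{R^2(\partial\omega)^2}{2N^2}\Big)d\zeta+\frac{\lambda e^{2\nu}\varrho^2}{2}\,d\bar\zeta\Big].$$
Use (3) in the form $\partial\bar\partial\rho=-\frac12\lambda e^{2\nu}\varrho^2\rho$, and subtract the background identity. Then (18) takes either of the equivalent forms
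$$d\big(A-s-\log|\partial\sigma/\partial\sigma_0|\big)=\mathrm{Re}\big(J[\Phi]-J_0[\log y]\big), \tag{19}$$
$$d\big(A-2\psi-\log|\partial\sigma/\partial\sigma_0|\big)=\mathrm{Re}\big(J[\log N]-J_0[\log x]\big). \tag{20}$$
This fixes $A$ on the shell. We solve (5) in $\mathcal D$ with these data and with source $\tilde S$. Put $V=A-u$ and $\tilde\Gamma=(A-2u)|_\Sigma$.

**Lemma 5.** *We have $|\tilde\Gamma|\le C\varepsilon^{1/2}\theta^2$, $[\tilde\Gamma]_{1/2}\le C\varepsilon$, $|V|_*\le C\varepsilon$ and $\sup_Q|V-\mathcal Kv|\le C\varepsilon^{3/2}$.*

*Proof.* Near the shell $|\partial\sigma|^{-1}\asymp|\partial\sigma_0|^{-1}\asymp m:=xy/(x+y)$. In (19) we have
$$\frac{(\partial\Phi)^2}{\partial\sigma}-\frac{(\partial\Phi_0)^2}{\partial\sigma_0}=\frac{(2\partial\Phi_0+\partial\psi)\,\partial\psi}{\partial\sigma}-\frac{(\partial\Phi_0)^2\,\partial s}{\partial\sigma\,\partial\sigma_0}. \tag{21}$$
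The terms without $w$ are $O(\varepsilon x/(x+y))$. The terms with $w$ are $O_\varepsilon(b)$, except for
$$(\partial w)^2/\partial\sigma=B^2\partial\log x+O_\varepsilon(b),$$
which contributes $d(B^2\log x)$. The terms with $\omega$ and $\lambda$ are $O(m)$. On the shell $B^2\log x=-Bw$ is $O_\varepsilon(b)$ in $C^1$, and $\log|\partial\sigma/\partial\sigma_0|=O(\varepsilon m)$. Integrating with the help of Lemma 3, we get
$$A=s-s(\mathrm{tip})+2u(\mathrm{tip})+O(\varepsilon^{5/2})\qquad\text{on }\Sigma. \tag{22}$$
Since $1/\partial\sigma_0$ is uniformly Lipschitz along the shell, the same bounds show that $A|_\Sigma$ and $\tilde\Gamma$ are $O(\varepsilon)$ in $C^{1/2}$. For $\theta\ge\varepsilon/10$, (22) and (12) give $|\tilde\Gamma|\le C\varepsilon^{1/2}\theta^2$.

For $\theta\le\varepsilon/10$ we have $B=0$ and $x\asymp\varepsilon^2$, and we use (20). By symmetry $|\nabla s|+|\nabla u|\le C\varepsilon(x+y)^{9/10}$. The analogue of (21) bounds the right side of (20) by
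$$C\big[\varepsilon(x+y)^{-1/10}+\varepsilon^{1/2}\big]\,y\,d\theta\le C\varepsilon^{1/2}\theta\,d\theta .$$
By (12) we also have
$$\big|\log|\partial\sigma/\partial\sigma_0|\big|\le Cm^2\big(|s_x|/x+|s_\theta|/\theta+|\nabla s|^2\big)\le C\varepsilon^{1/2}\theta^2 .$$
This proves the bound on $\tilde\Gamma$.

In $\mathcal D$ put $\hat A=A-B^2\log x$. The term $-B^2/x^2$ in $-|\nabla\psi|^2$ cancels against $\Delta(B^2\log x)$, and all other terms containing $B$ are $O_\varepsilon(b)$ in $L^5$. Lemmas 1 and 4 then give $\Delta(\hat A-A_1)=O(\varepsilon^{3/2})$ in $L^5(\mathcal D)$. By (22), $\hat A-A_1=O(\varepsilon^{3/2})$ on the shell. The maximum principle with an $L^5$ source extends this bound to $\mathcal D$.

Hence $V-\mathcal Kv=O(\varepsilon^{3/2})$ in $\mathcal D$. The bound persists outside $\mathcal D$ because $|\nabla\mathcal Kv|\le C\varepsilon$ and $x_\Sigma\le C\varepsilon^2$. Hölder estimates for $\hat A$ at scale $x$ give $|V|_*\le C\varepsilon$. ∎

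### D. Proof of the theorem

**Fixed point.** Put $\tilde v=(1-\mathcal K)^{-1}(V-\mathcal Kv)$. Lemmas 2 and 5 give $\|\tilde v\|\le C\varepsilon^{3/2}$. The identity $\tilde v=V-\mathcal Kv+\mathcal K\tilde v$ gives $|\tilde v|_*\le C\varepsilon$. So for small $\varepsilon$ the map $(v,S,\Gamma)\mapsto(\tilde v,\tilde S,\tilde\Gamma)$ sends $\mathcal C$ into itself.

This map is continuous. For fixed $\varepsilon$ and $b$ the shell stays a positive distance from $x=0$. Along a convergent sequence of trial data, the bounds above give a subsequence on which $f,u$ converge in $C^2$ near the shell, and the curves and $\omega$ converge in $C^1$. The limits solve the limiting problems, each of which has a unique solution.

Schauder's theorem provides a fixed point. There $v=V$, $S=\tilde S$ and $\Gamma=\tilde\Gamma$, so all the versions of $\nu$ used above agree. Equations (3), (4′), (5), (6) hold in $\mathcal D$, and (8) and (18) hold on the shell.

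**Constraint.** Elliptic bootstrapping makes the fields smooth inside $\mathcal D$. By (19) and (20), $A|_\Sigma$ is $C^{1,1/4}$, so $A$ is $C^1$ up to the shell and $T$ is continuous there. Appendix A shows that $c=0$ and $T=0$. On the axis $T$ is a nonzero multiple of $\partial_x(\nu-\psi)$, and $\nu=\psi$ at the tips. Hence $\nu=\psi$ on the whole axis, and (2) is a smooth solution of $\mathrm{Ric}=\Lambda g$.

**Regularity of the shell.** For $\theta>0$ the differential equation of Lemma 3 now has $C^1$ coefficients, so the curve is $C^2$, also across the equator.

At the axis, let $\mathcal E$ be the class of continuous functions $F(\theta)$ that are $C^1$ for $\theta>0$ and have $\theta F'\to0$. The quotients $u_\theta/\theta$ and $s_\theta/\theta$ lie in $\mathcal E$, because $u$ and $s$ are $C^2$. In (20) the factor $1/\partial\sigma$ is $\theta$ times a continuous function, and $\theta^{-2}\log|\partial\sigma/\partial\sigma_0|\in\mathcal E$. Therefore $\Gamma/\theta^2\in\mathcal E$. Equation (16), divided by $\theta^2$, has coefficients in $\mathcal E$ and a simple root $p/\theta$. So $p/\theta\in\mathcal E$, and $p$ is $C^1$.

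**The limit.** The shell is timelike because $N>0$. On it $\delta\le C\varepsilon^2$, so $0<r-r_+\le C\varepsilon^4$. As $\varepsilon\to0$ we have $\Lambda=\lambda/\ell^2\to3$, and the domains $\mathcal D$ exhaust $\{x>0\}$. The fields $s,\psi,\nu,\omega$ tend to zero locally uniformly, hence smoothly by elliptic estimates. Restoring $L^2=2Mr_+$ proves the theorem. ∎

## VIII. Discussion and summary

Our result is consistent with [8] and [9], which put the shell on the horizon at least in the static limit. The potential $w=-B\log x$ is a nonlinear counterpart of the modes that are regular at the centre but singular at $r=2M$, and which [8] discards. Here that singularity is not part of the spacetime.

The potential vanishes on compact sets as $b\to0$, but by (15) it stays finite on the shell. The shell's two-metric therefore tends to that of the Kerr horizon, while the limiting interior has a round horizon. The limit of these continuous spacetimes is discontinuous, so a matching on the horizon itself cannot detect it. The rigidity of the limiting interior also agrees with the theorem that torus-invariant Einstein metrics on $S^4$ are round [17].

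The theorem has the same scope as [8], namely the Einstein equations on both sides and continuity of the induced metric. The surface stress tensor is continuous, but we claim no equation of state, energy condition or stability for it. The extremal case $|a|=M$ is not covered, because Section V needs $\kappa>0$.

In summary, every rotating subextremal Kerr metric is the exact exterior of regular thin-shell gravastars that come arbitrarily close to the ultracompact limit.

## Appendix A: Einstein equations

Let $h=e^{2\nu}h_0$ have Gauss curvature $K$. The standard reduction of $\mathrm{Ric}=\Lambda g$ for (2) is
$$\Delta_h\rho=-2\lambda\rho,\qquad \mathrm{div}_h(\rho\nabla_h\Phi)=-\rho(\lambda+e^{-2\nu}S),\qquad \mathrm{div}_h(R^3N^{-1}\nabla_h\omega)=0,$$
$$Kh-\frac{\nabla_h^2N}{N}-\frac{\nabla_h^2R}{R}+\frac{R^2}{2N^2}\,d\omega^2=\lambda h .$$
The first line gives (3), (4) and (6). The trace of the second line, combined with the first, gives (5). Its trace-free part is (7), so $T\,d\zeta^2$ is a quadratic differential.

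**Propagation of the constraint.** Put $\mu=\lambda e^{2\nu}\varrho^2$, $\hat S=\varrho^2S$ and $\mathcal A=\nu+\log\varrho+\Phi$. Then
$$T=\partial^2\rho-2\,\partial\mathcal A\,\partial\rho+2\rho(\partial\Phi)^2-\frac{R^3}{2N}(\partial\omega)^2 .$$
Equations (3), (5) and (4′) read
$$\partial\bar\partial\rho=-\frac{\mu\rho}{2},\qquad \partial\bar\partial\mathcal A=-|\partial\Phi|^2-\frac\mu4-\frac{\hat S}{8},$$
$$4\rho\,\partial\bar\partial\Phi+2\,\partial\rho\,\bar\partial\Phi+2\,\bar\partial\rho\,\partial\Phi=-\rho(\mu+\hat S-c\varrho^2\eta).$$
Apply $\bar\partial$ to $T$.

- The first two terms give $\mu\rho\,\partial\Phi+(2|\partial\Phi|^2+\hat S/4)\,\partial\rho$.
- The third gives $-2|\partial\Phi|^2\partial\rho-\rho(\mu+\hat S-c\varrho^2\eta)\,\partial\Phi$.
- By (6), the last gives $\hat S(\rho\,\partial\Phi-\partial\rho/4)$.

Adding these,
$$\bar\partial T=c\,\varrho^2\eta\,\rho\,\partial\Phi. \tag{A1}$$

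Double $\mathcal D$ across the axis, with $R$ and $\rho$ odd, to obtain a disc. Suppose that $X$ is a holomorphic vector field on this disc, continuous up to the boundary, and that $TX\,d\zeta$ is real along the boundary. Stokes' theorem and (A1) give
$$c\int\eta\,\rho\;X\cdot\nabla\Phi\;dA_{h_0}=0. \tag{A2}$$
If the integral is nonzero, then $c=0$. In that case $TX\,d\zeta$ is a holomorphic one-form on a disc that is real along the boundary. Such a form vanishes, so $T=0$. For the background fields and $X=\nabla y$ the integrand is $\eta x(1-y^2)\ge0$.

**Construction of $X$.** By (18), it suffices that $X$ be orthogonal to $\nabla\rho$ on the boundary. Let $\Psi$ be the Riemann map of the doubled domain that fixes the centre and respects both reflections. By the Kellogg–Warschawski theorem [18], it is $C^{1,1/4}$ up to the boundary with nonzero derivative.

Lemma 3 gives $|p|\le C\theta$, so $\nabla\rho$ is transverse to the boundary except at the tips $\Psi=\pm1$. There it is tangent and nonzero. Let $\Theta\in(-\pi/2,\pi/2)$ be the angle from the normal line to the line of $\nabla\rho$. It is Hölder continuous on each of the two closed arcs between the tips.

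At the tips $\nabla\rho$ points towards $y>0$. On the upper arc, $\Theta$ therefore tends to $-\pi/2$ at $\Psi=1$ and to $\pi/2$ at $\Psi=-1$, as does $\arg(1-\Psi^2)$. Both functions are odd under $y\to-y$, so their difference is Hölder continuous on the whole circle.

Let $H$ be holomorphic, with $\mathrm{Im}\,H=\Theta$ on the boundary and $H(0)=0$. By Privalov's theorem $e^H/(1-\Psi^2)$ is continuous on the closed disc. Hence
$$X=\tfrac i2(1+\Psi^2)\,e^H\,\partial_\Psi$$
is continuous, and it is orthogonal to $\nabla\rho$ on the boundary.

As $\varepsilon\to0$, $\Psi$ tends to $e^\zeta$ and $\Theta$ tends to zero boundedly away from the tips. So $X\to\nabla y$ on the support of $\eta$, and the integral in (A2) is nonzero for small $\varepsilon$. Thus $c=0$ and $T=0$.

## Appendix B: The linearised problem

We prove Lemma 2. Since $\mathcal K$ is compact, it suffices to show that $v=\mathcal Kv$ implies $v=0$.

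For such a $v$, Schauder estimates show that $f_1$, $u_1$ and $A_1$ are $C^{2,1/4}$ up to the edges. Equations (11) and (13) are the linearisations of (3), (4′) and (5), with $\dot\nu=v$, $\dot\psi=u_1$, $\dot\lambda=-6\bar v$ and $\dot N/N=n:=f_1-u_1$. The linearised constraint $\dot T$ is continuous on the closed hemisphere and obeys (A1) with $c=c_1$.

On the horizon, (7) gives
$$\dot T=y\,\partial(v-n),\qquad v-n=A_1-f_1 .$$
The last function is constant along the horizon, so $\dot T$ is real there. The argument after (A2), with $X=\nabla y$, gives $c_1=0$ and $\dot T=0$.

It follows that $v-u_1$ is constant on the axis and that $v$ has zero normal derivative on the horizon. Reflecting across both edges and bootstrapping, we find that $v,u_1,n$ are smooth and even in $x$ and $y$.

Subtract $\bar v$ from $v$, which sets $\dot\lambda=0$. Add constants to $u_1$ and $n$, which preserves the linearised equations, so that $u_1=v$ on the axis and $n=v$ on the horizon. Then
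$$2\big(v\,h_0+n\,x^2d\tau^2+u_1\,y^2d\hat\varphi^2\big),$$
with $\tau$ now an angle, is a smooth solution of the linearisation of $\mathrm{Ric}=3g$ on the round $S^4$.

Every such solution is a Lie derivative of the round metric [19, Ch. 12]. Averaging the generating vector field over the rotations and reflections makes it a conformal field on $Q$ that is tangent to both edges and invariant under $z\to-z$. Conformal fields tangent to both edges are multiples of $\nabla z$, so this field vanishes.

Thus the original $v$ and $u_1$ are constant. Since $u_1$ has zero mean and $v=u_1$ at the corners, $v=0$. ∎
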